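\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\df}{\operatorname{def}}
\newcommand{\odds}{\operatorname{odds}}
\newcommand{\sd}{\mathbin\triangle}

\title{Typical structure in the Complete Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of sets is \emph{$t$-intersecting} if any two members share at least $t$ elements. Ahlswede and Khachatrian proved that the largest $t$-intersecting families in $\binom{[n]}k$ are Frankl families. We show that these also describe the typical case. If $n>2k-t$, and both $k-t$ and $n-2(k-t)$ exceed an absolute constant, then almost all $t$-intersecting families are contained in a largest Frankl family, and we obtain their number asymptotically. As $k-t\to\infty$, this covers all but finitely many pairs $(t,n-2k)$. The main ingredient is a stability version of the Ahlswede--Khachatrian theorem that holds for all nondegenerate parameters: a family that falls short of the maximum size by $\Delta$ differs from an extremal family in $O(n^6\Delta)$ sets. We combine it with a supersaturation inequality and graph containers.
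\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $k>t\ge1$. A family $\cF\subseteq\binom{[n]}k$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\cF$. This is a restriction only when $n>2k-t$, which we always assume. For $0\le r\le k-t$ and a set $J\subseteq[n]$ of size $t+2r$, the \emph{Frankl family} with \emph{center} $J$ and \emph{index} $r$ is
\[
 \Big\{A\in\binom{[n]}k:|A\cap J|\ge t+r\Big\}.
\]
It is $t$-intersecting. Subfamilies of Frankl families of index $0$ are called \emph{trivial}.

Erd\H os, Ko and Rado~\cite{EKR} showed that index $0$ gives a largest $t$-intersecting family when $n$ is large. By work of Frankl~\cite{Fr78} and Wilson~\cite{Wi}, this holds exactly when $n\ge(t+1)(k-t+1)$. The remaining range was settled by the Complete Intersection Theorem.

\begin{theorem}[Ahlswede--Khachatrian~\cite{AK}]\label{thm:AK}
The maximum size $M=M(n,k,t)$ of a $t$-intersecting family in $\binom{[n]}k$ is attained by a Frankl family.
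\end{theorem}

We call a Frankl family of size $M$ \emph{optimal}. Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} initiated the study of the typical $t$-intersecting family. For $t\ge2$ and $k-t\ge3$, they proved that almost all such families are trivial when $n\ge(t+1)(k-t+1)+\eta$, where $\eta=12\ln k$ for $t=2$ and $\eta=1$ for $t\ge3$.

Later work concentrated on $t=1$. Frankl and Kupavskii~\cite{FK} and Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST} proved typical triviality for $n\ge2k+C\sqrt{k\ln k}$. Balogh, Garcia, Li and Wagner~\cite{BGLW} reached $n\ge2k+100\ln k$, and Yang~\cite{Ya} reached $n\ge2k+3$. Li~\cite{Li} then settled $n=2k+2$ and described the exceptional case $n=2k+1$, where typical families are nontrivial.

These results concern parameters for which the extremal families are trivial. We know of no earlier determination of the typical structure in the range $n<(t+1)(k-t+1)$, which is the subject of Theorem~\ref{thm:AK}.

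\subsection{Main results}
Our first result is a counting version of the Complete Intersection Theorem. Let $N=N(n,k,t)$ be the number of optimal families. It is given explicitly in~\eqref{eq:N}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds whenever $n>2k-t$, $k-t\ge C$ and $n-2(k-t)\ge C$. All but at most $2^{M-n^3}$ of the $t$-intersecting families in $\binom{[n]}k$ are contained in an optimal family. Moreover, as $n\to\infty$, the number of $t$-intersecting families is
\[
 (N+o(1))\,2^{M}.
\]
\end{theorem}

No other relation between $n$, $k$ and $t$ is required. Suppose that $k-t\ge C$. Then the theorem applies to every $n>2k-t$ if $t\ge C$, and to every $n\ge2k+C$ whatever the value of $t$. It also removes the term $12\ln k$ from the result of~\cite{BDDLS} for large $k$. Neither of the two hypotheses involving $C$ can simply be dropped, but we do not determine all the exceptional parameters; see Section~\ref{sec:conclusion}.

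The proof rests on a stability theorem. The \emph{deficiency} of a $t$-intersecting family is $\df(\cF):=M-|\cF|$.

\begin{theorem}\label{thm:stab}
Let $k>t\ge1$ and $n>2k-t$, with $(n,t)\ne(2k,1)$. For every $t$-intersecting $\cF\subseteq\binom{[n]}k$, there is an optimal family $\cA$ such that
\[
 |\cF\setminus\cA|\le|\cA\setminus\cF|\le1000\,n^6\df(\cF).
\]
\end{theorem}

The first inequality holds for every optimal $\cA$, because $|\cF|\le|\cA|$. In the second, some power of $n$ is needed. For $t=1$ and $n=2k+1$, a Frankl family of index $1$ has deficiency $\Theta(M/n)$ and misses $\Theta(M)$ members of every optimal family.

Earlier stability theorems give sharper bounds in restricted ranges. Das and Tran~\cite{DT} treat $t=1$. Friedgut~\cite{Fri} treats fixed $t$ with $k/n$ bounded away from $0$ and bounded below $1/(t+1)$. Ellis, Keller and Lifshitz~\cite{EKL} treat fixed $t$ with $k/n$ bounded away from $0$ and $1/2$. In Theorem~\ref{thm:stab}, $t$ may grow and $n$ may be as small as $2k-t+1$.

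\subsection{Notation and preliminaries}
Logarithms are binary and implicit constants are absolute. We write $A-b+a$ for $(A\setminus\{b\})\cup\{a\}$, and use the same notation when $a$ and $b$ are replaced by sets. Let $G$ be the graph on $\binom{[n]}k$ in which $A$ and $B$ are adjacent if $|A\cap B|\le t-1$. Its independent sets are the $t$-intersecting families. For $W\subseteq V(G)$, let $e(W)$ be the number of edges of $G[W]$, and let $d_W(A)$ be the number of neighbors of $A$ in $W$.

\medskip\noindent\textit{Parameters.}
Put
\[
 s:=k-t,\qquad t':=n-2k+t,\qquad\text{so that}\qquad n=t+t'+2s.
\]
Two $k$-sets are adjacent if and only if $|A\sd B|\ge2s+2$, and also if and only if at most $t'-1$ points lie outside $A\cup B$. Taking complements of all sets exchanges $t$ and $t'$, preserves $s$, and maps Frankl families of index $r$ to Frankl families of index $s-r$. We therefore assume, unless stated otherwise, that
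\[
 t\le t'\qquad\text{and}\qquad t'\ge2.
\]

\medskip\noindent\textit{Optimal families.}
Let $\cA_i$ be the Frankl family with center $[t+2i]$. For $1\le i\le s$, a direct count gives
\[
 \frac{|\cA_{i-1}\setminus\cA_i|}{|\cA_i\setminus\cA_{i-1}|}=\frac{i(t'+s-i)}{(t+i-1)(s-i+1)}.
\]
Hence $|\cA_{i-1}|-|\cA_i|$ has the same sign as
\[
 \kappa(i):=i(t'-1)-(t-1)(s-i+1).
\]
The function $\kappa$ is strictly increasing and $\kappa(s+1)>0$. So the smallest and largest optimal indices, $r_-$ and $r_+$, differ by at most one, and
\begin{equation}\label{eq:kappa}
 \kappa(i)\ge1\quad\text{for every integer }i>r_+.
\end{equation}
These facts need only $t'\ge2$. Since $t\le t'$, we also have $r_+\le(s+1)/2$, and $r_+=0$ when $t=1$.

\begin{proposition}\label{prop:sep}
Let $\cA$ be optimal, and let $\tau$ transpose a point of its center with a point outside the center. Then $|\tau\cA\setminus\cA|\ge M/(4n)$. If $r_-\ne r_+$, then also $|\cA_{r_-}\setminus\cA_{r_+}|=|\cA_{r_+}\setminus\cA_{r_-}|\ge M/(4n)$.
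\end{proposition}
\begin{proof}
Let $r$ be the index of $\cA$, and put $r'=s-r$, $m=t+2r$ and $m'=t'+2r'$. Exactly $\binom m{r-i}\binom{m'}{r'-i}$ sets have $t+r+i$ points in the center. This number is nonincreasing for $i\ge0$, so $\binom mr\binom{m'}{r'}\ge M/n$. The first difference has size $\binom{m-1}r\binom{m'-1}{r'}$. With $r=r_-$, the second has size $\binom mr\binom{m'-2}{r'}$. Both are at least $\frac14\binom mr\binom{m'}{r'}$.
\end{proof}

In particular, the center of an optimal family is its set of points of maximum degree. Consequently,
\begin{equation}\label{eq:N}
 N=\sum_{r\in\{r_-,r_+\}}\binom n{t+2r}.
\end{equation}

\medskip\noindent\textit{Shifting.}
The \emph{shift} $S_{ab}$ replaces each $A\in\cF$ with $b\in A$ and $a\notin A$ by $A-b+a$, unless that set already belongs to $\cF$. A family is \emph{$(a,b)$-stable} if $S_{ab}\cF=\cF$, and \emph{shifted} if this holds for all $a<b$. Shifts preserve the number of members of each size, inclusion between families, and the $t$-intersecting property. Moreover, shifts with $a<b$ can change a family only finitely many times. See~\cite{Fr87} for these facts.

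\begin{proposition}\label{prop:shift}
Let $W\subseteq V(G)$.
\begin{enumerate}
\item[(i)] For all $a,b$, we have $e(S_{ab}W)\le e(W)$.
\item[(ii)] If $W$ is shifted, $a<b$, $b\in A$ and $a\notin A$, then $d_W(A-b+a)\le d_W(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), consider the orbits of the transposition $(a\,b)$. The shift affects only two-element orbits that meet $W$ in one set. By symmetry, it does not change the number of edges between such an orbit and an orbit contained in $W$. From two affected orbits it selects the sets containing $a$, and this choice maximizes their intersection.

For (ii), let $B\in W$ be adjacent to $A-b+a$ but not to $A$. Then $b\in B$, $a\notin B$ and $|A\cap B|=t$. So $B-b+a\in W$ is adjacent to $A$ but not to $A-b+a$.
\end{proof}

\medskip\noindent\textit{Mixing.}
We use the expander mixing lemma with the classical second singular value of a bipartite Kneser graph. See~\cite{GM} for background on these spectra.

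\begin{proposition}\label{prop:mix}
Let $(X,Y)$ be a uniformly random pair of disjoint subsets of a $v$-set with $|X|=a$ and $|Y|=b$. Let $\lambda^2=ab/((v-a)(v-b))$, with $\lambda=0$ if $ab=0$. If the families $\mathcal X$ and $\mathcal Y$ have densities $\alpha$ and $\beta$, then
\[
 \PP(X\in\mathcal X,\,Y\in\mathcal Y)\ge\alpha\beta-\lambda\sqrt{\alpha(1-\alpha)\beta(1-\beta)}.
\]
The same holds for the product of two independent pairs of this kind, with the larger of the two values of $\lambda$.
\end{proposition}

\section{Proof overview and key lemmas}
\subsection{General strategy}
We group the $t$-intersecting families by the deficiency $\Delta$ of a maximal family containing them. The aim is to show that those with $\Delta>0$ contribute only $2^{M-\Omega(\Delta)}$. There are three steps.

\medskip\noindent\textbf{Step 1.} Show that a family of deficiency $\Delta$ is within $O(n^6\Delta)$ of an optimal family.

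\noindent\textbf{Step 2.} Show that a set of more than $M$ vertices spans many edges of $G$.

\noindent\textbf{Step 3.} Cover the families of deficiency $\Delta$ by $2^{o(\Delta)}$ containers of small maximum degree, and count within each container.

\medskip
For $t=1$, Yang~\cite{Ya} and Li~\cite{Li} also combine stability, supersaturation and containers, and they obtain the first two from the spectrum of the Kneser graph. Wilson's eigenvalue proof~\cite{Wi} applies only when $n\ge(t+1)(k-t+1)$, so we work with shifting instead.

For shifted families, Step~1 is a quantitative form of the generating set method of Ahlswede and Khachatrian~\cite{AK}. Our presentation of that method is close to Filmus's~\cite{Fi}. To reach general families, we undo the shifts one at a time using expansion, an idea used for $t=1$ by Keevash and Mubayi~\cite{KM}. The difficulty is that each reversal may multiply the error by a factor of order $n$, and there may be many reversals. We prevent this accumulation by reducing any family near an optimal one to a shifted family in a way that requires only \emph{one} reversal.

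For Step~2 with small $t'$, we average over the last $n^{1/4}$ coordinates. This produces a fractional independent set with some room to spare. We round it to a genuine independent set using a random half-space, in the spirit of hyperplane rounding~\cite{GW}. For large $t'$, we derive Step~2 from stability by double counting.

\subsection{Key lemmas}
Step~1 is Theorem~\ref{thm:stab}. In the next two lemmas we assume the hypotheses of Theorem~\ref{thm:main}. Thus $s$, $n$ and $t'\ge(t+t')/2$ are all sufficiently large.

\begin{lemma}[Step 2: supersaturation]\label{lem:super}
Every $W\subseteq V(G)$ satisfies $|W|\le M+e(W)/n^{10}$.
\end{lemma}

\begin{lemma}[Step 3: containers]\label{lem:cont}
For every integer $\Delta\ge n^4/1000$, there is a collection of $2^{O(\Delta/n)}$ sets $W\subseteq V(G)$ such that each $G[W]$ has maximum degree at most $2n^8$, and every $t$-intersecting family of deficiency $\Delta$ lies in one of these sets.
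\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Applying Lemma~\ref{lem:super} to $\cA\cup\{A\}$ gives
\begin{equation}\label{eq:mindeg}
 d_{\cA}(A)\ge n^{10}\qquad\text{whenever $\cA$ is optimal and }A\notin\cA.
\end{equation}
Call a $t$-intersecting family \emph{exceptional} if it lies in no optimal family. Extend each exceptional family to a maximal $t$-intersecting family $\cF$. By~\eqref{eq:mindeg}, $\cF$ misses at least $n^{10}$ members of every optimal family. Theorem~\ref{thm:stab} then gives $\Delta:=\df(\cF)\ge n^4/1000$.

Fix $\Delta$ and a container $W$ from Lemma~\ref{lem:cont}. We count the exceptional families whose extension has deficiency $\Delta$ and lies in $W$. Take a maximal matching in $G[W]$, and let $\nu$ be its size.

Suppose first that $\nu\ge\Delta/2$. Every edge meets a matched vertex, so $e(W)\le4n^8\nu$. By Lemma~\ref{lem:super}, $|W|\le M+4\nu/n^2$. As in~\cite{Li}, the matching now bounds the number of independent sets in $W$ by
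\[
 2^{|W|}(3/4)^\nu\le2^{M-0.4\nu}\le2^{M-\Delta/5}.
\]

Suppose next that $\nu<\Delta/2$. The unmatched vertices are independent, so a maximal independent set of $G[W]$ is determined by the matched vertices it contains. Hence there are at most $3^\nu$ possible extensions. Together they have at most $3^\nu2^{M-\Delta}\le2^{M-\Delta/5}$ subfamilies.

Summing over containers and over $\Delta$, the number of exceptional families is at most
\[
 \sum_{\Delta\ge n^4/1000}2^{O(\Delta/n)}\,2^{M-\Delta/5}\le2^{M-n^3}.
\]
Finally, $N\le2^n$, and by~\eqref{eq:mindeg} two distinct optimal families share at most $M-n^{10}$ members. So the optimal families have $(N+o(1))2^M$ subfamilies in total.
\end{proof}

\subsection{Organization}
Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}. Lemma~\ref{lem:super} is proved in Section~\ref{sec:super} and Lemma~\ref{lem:cont} in Section~\ref{sec:cont}. Section~\ref{sec:conclusion} discusses the parameters that remain open.

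\section{Proof of Theorem~\ref{thm:stab}: stability}\label{sec:stab}
Nothing in this section requires the parameters to be large.

\subsection{Shifted families}
The next lemma assumes $t'\ge2$ but not $t\le t'$.

\begin{lemma}\label{lem:tail}
Let $\cF$ be shifted and $t$-intersecting. There is a family $\cF'\subseteq\binom{[n]}k$, invariant under all permutations of $[n]\setminus[t+2r_+]$, with $|\cF\sd\cF'|\le n^2\df(\cF)$.
\end{lemma}
\begin{proof}
Call $\cG\subseteq2^{[m]}$ \emph{admissible} if it is shifted, $t$-intersecting and closed under taking supersets in $[m]$. Put $\langle\cG\rangle=\{A\in\binom{[n]}k:A\cap[m]\in\cG\}$. This family is $t$-intersecting. The up-closure of $\cF$ is an admissible family with $m=n$ and $\langle\cG\rangle=\cF$. By Theorem~\ref{thm:AK}, it therefore suffices to prove the following. If $m>t+2r_+$ and $\cG\subseteq2^{[m]}$ is admissible, then there is an admissible $\cG'\subseteq2^{[m-1]}$ with
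\begin{equation}\label{eq:step}
 |\langle\cG\rangle\sd\langle\cG'\rangle|\le n^2\big(|\langle\cG'\rangle|-|\langle\cG\rangle|\big).
\end{equation}

Define the following subfamilies of $2^{[m-1]}$:
\[
 \cG_0=\{X:X\in\cG\},\qquad\cG_1=\{X:X+m\in\cG\},\qquad\cB=\cG_1\setminus\cG_0.
\]
Both $\cG_0$ and $\cG_1$ are shifted, and $\cG_0\subseteq\cG_1$. Since $\cG$ is shifted,
\begin{equation}\label{eq:up}
 X+j\in\cG_0\qquad\text{for all }X\in\cG_1\text{ and }j\in[m-1]\setminus X.
\end{equation}
Every member of $\cG_1$ meets every member of $\cG_0$ in at least $t$ points. If $X,Y\in\cB$ and $|X\cap Y|<t$, then $|X\cap Y|=t-1$, and~\eqref{eq:up} forces $X\cup Y=[m-1]$. Call such a pair \emph{critical}.

Suppose that $\cB'\subseteq\cB$ contains no critical pair. Then $\cG_0\cup\cB'$ is $t$-intersecting. Shift it within $[m-1]$ until it is shifted, and call the result $\cG'$. We have $\cG_0\subseteq\cG'\subseteq\cG_1$, so $\cG'$ is admissible by~\eqref{eq:up}. Also, $\cG'\setminus\cG_0$ has as many members of each size as $\cB'$. It remains to choose $\cB'$.

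Let $v=n-m+1$. Say that $X\in\cB$ has \emph{level} $\sigma=k-|X|$. There are $\binom v\sigma$ sets $A\in\binom{[n]}k$ with $A\cap[m-1]=X$, and a fraction $\sigma/v$ of them belong to $\langle\cG\rangle$. We discard the levels outside $[0,v]$. For the others, let $M_\sigma$ be $\binom v\sigma$ times the number of members of $\cB$ at level $\sigma$. The levels of a critical pair satisfy $\sigma+\sigma'=v-t'+1$, so we can treat each such pair of levels separately. In each case we compare the gain in size with the number of $k$-sets that change.

If $\sigma'<0$, keep all of level $\sigma$. Sets are only added, so the gain equals the change.

If $\sigma,\sigma'\ge0$ are distinct, keep the level with the larger value of $M_\sigma$ and discard the other. At most $M_\sigma+M_{\sigma'}$ sets change, and the gain is
\[
 \max\{M_\sigma,M_{\sigma'}\}-\frac{\sigma M_\sigma+\sigma'M_{\sigma'}}v\ge\frac{t'-1}v\max\{M_\sigma,M_{\sigma'}\}\ge\frac{M_\sigma+M_{\sigma'}}{2n}.
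\]

If $\sigma=\sigma'$, the sets at this level have size $(m+t-2)/2$. Hence $m=t+2i$ for an integer $i>r_+$. By averaging, some $j\in[m-1]$ is avoided by at least a fraction $\frac{m-t}{2(m-1)}$ of these sets. Keep those avoiding $j$; no two of them are critical. At most $M_\sigma$ sets change, and by~\eqref{eq:kappa} the gain is at least
\[
 \Big(\frac{m-t}{2(m-1)}-\frac{v-t'+1}{2v}\Big)M_\sigma=\frac{\kappa(i)}{v(m-1)}M_\sigma\ge\frac{M_\sigma}{n^2}.
\]
Summing over the levels gives~\eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:shifted}
If $\cF$ is shifted and $t$-intersecting, then $|\cA\setminus\cF|\le5n^2\df(\cF)$ for some $\cA\in\{\cA_{r_-},\cA_{r_+}\}$.
\end{lemma}
\begin{proof}
Put $\Delta=\df(\cF)$, $r=r_-$, $r'=s-r$, $m=t+2r$, $J=[m]$ and $T=[n]\setminus[t+2r_+]$. By Lemma~\ref{lem:tail}, $\cF$ is within $n^2\Delta$ of a family invariant under permutations of $T$. It is also within $n^2\Delta$ of a family invariant under permutations of $J$. This is trivial if $t=1$, since then $|J|=1$. If $t\ge2$, apply Lemma~\ref{lem:tail} to the complements, with the order of $[n]$ reversed.

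Let $\gamma$ be a uniformly random element of $\operatorname{Sym}(J)\times\operatorname{Sym}(T)$. Then always $|\cF\sd\gamma\cF|\le4n^2\Delta$. Write $\delta_O$ for the density of $\cF$ in an orbit $O$ of this group, and let $\cL$ be the union of the orbits with $\delta_O>1/2$. Then
\[
 |\cF\setminus\cL|\le\sum_O2\delta_O(1-\delta_O)|O|=\mathbb E\,|\cF\sd\gamma\cF|\le4n^2\Delta.
\]
If $A,B\in\cL$, then with positive probability both $\gamma A$ and $\gamma B$ lie in $\cF$. So $\cL$ is $t$-intersecting. It is also shifted. Indeed, a replacement within $J$ or within $T$ preserves the orbit. Any other pair $a<b$ satisfies $\gamma a<\gamma b$, so replacing $b$ by $a$ does not decrease the density.

It is enough to show that $\cL$ lies in $\cA_{r_-}$ or in $\cA_{r_+}$, since $|\cA\setminus\cF|=|\cF\setminus\cA|+\Delta$ for optimal $\cA$. Suppose that $\cL\not\subseteq\cA_r$. As $\cL$ is shifted, it contains a set $A$ with $|A\cap J|=t+r-1$ and $|A\setminus J|=r'+1$.

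If $r_+=r$, then $|T|=t'+2r'\ge2(r'+1)$. The orbit of $A$ then contains two sets that meet in $\max\{t-2,0\}<t$ points, a contradiction.

If $r_+=r+1$, then $r'\ge1$, and we may assume that $m+1,m+2\in A$. Suppose that also $\cL\not\subseteq\cA_{r+1}$. Since $\cL$ is shifted, it contains a set $B$ with $|B\cap J|=t+r$ and $m+1,m+2\notin B$. The sets $A$ and $B$ have $r'-1$ and $r'$ points in $T$, and $|T|\ge2r'$. So some member of the orbit of $A$ meets $B$ in only $t-1$ points, again a contradiction.
\end{proof}

\subsection{Undoing one shift}
\begin{lemma}\label{lem:unshift}
Let $\cF$ be $t$-intersecting, let $\cA$ be optimal, and let $\tau=(a\,b)$. Then
\[
 \min\{|\cA\setminus\cF|,\,|\tau\cA\setminus\cF|\}\le5n\,|\cA\setminus S_{ab}\cF|.
\]
\end{lemma}
\begin{proof}
The shift preserves $|\cF\cap O|$ for every orbit $O$ of $\tau$. Hence
\[
 h:=\sum_O\max\{|\cA\cap O|-|\cF\cap O|,\,0\}\le|\cA\setminus S_{ab}\cF|.
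\]
Orbits contained in $\cA$ contribute equally to $h$, to $|\cA\setminus\cF|$ and to $|\tau\cA\setminus\cF|$. It remains to treat the \emph{split} orbits $\{A,\tau A\}$, where $A\in\cA$ and $\tau A\notin\cA$. These exist only if exactly one of $a,b$ lies in the center $J$. Call that point $i$ and the other one $j$.

Let $r$ be the index of $\cA$ and put $r'=s-r$. A split orbit is described by the pair $(P,Q)=(J\setminus A,\,A\setminus J)$. Here $P$ is an arbitrary $r$-subset of $J-i$, a set of size $t+2r-1$. Similarly, $Q$ is an arbitrary $r'$-subset of $([n]\setminus J)-j$, a set of size $t'+2r'-1$. Let $\alpha$, $\beta$ and $\eta$ be the fractions of split orbits with $A\in\cF$, with $\tau A\in\cF$, and with neither, respectively.

If $P\cap P'=Q\cap Q'=\varnothing$, then the corresponding sets satisfy $|A\sd\tau A'|=2s+2$. So $A$ and $\tau A'$ are not both in $\cF$. We apply Proposition~\ref{prop:mix}. Since $t'\ge2$, and since $r=0$ if $t=1$, we have $\lambda\le1-1/n$. Thus
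\[
 \alpha\beta\le\lambda^2(1-\alpha)(1-\beta)\le\lambda^2(\eta+\alpha\beta),
\]
which gives $\alpha\beta\le n\eta$.

If $\eta\ge1/2$, then $1-\alpha\le2\eta$. Otherwise $\max\{\alpha,\beta\}\ge1/4$, so $\min\{\alpha,\beta\}\le4n\eta$. In both cases $1-\max\{\alpha,\beta\}\le5n\eta$. Per split orbit, the contributions to $|\cA\setminus\cF|$, $|\tau\cA\setminus\cF|$ and $h$ average $1-\alpha$, $1-\beta$ and $\eta$. The lemma follows.
\end{proof}

\subsection{Families close to an optimal family}
The next lemma stops the loss in Lemma~\ref{lem:unshift} from accumulating. As in Chow's theorem on threshold functions~\cite{Ch}, the distance from a Frankl family is visible in the degree of a single point. We shift in a way that preserves this evidence.

\begin{lemma}\label{lem:local}
Let $\cF$ be $t$-intersecting and let $\cA$ be optimal. If $|\cA\setminus\cF|\le M/(8n)$, then $|\cA\setminus\cF|\le25n^4\df(\cF)$.
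\end{lemma}
\begin{proof}
Put $g=|\cA\setminus\cF|$ and $\Delta=\df(\cF)$. Let $J$ and $r$ be the center and index of $\cA$. Write $\deg_\cF(x)$ for the number of members of $\cF$ that contain $x$. Since $|\cF\setminus\cA|\le g$,
\[
 \sum_{x\in J}\big(\deg_\cA(x)-\deg_\cF(x)\big)\ge(t+r)g-(t+r-1)g=g.
\]
After relabeling, we may assume that $J=[m]$ and $\deg_\cA(m)-\deg_\cF(m)\ge g/n$. Now $\cA$ is shifted, so no shift $S_{ab}$ with $a<b$ increases $|\cA\setminus\cF|$.

Apply shifts $S_{ab}$ with $a<b$ and $a\ne m$ until none has any effect, and call the result $\cF_1$. These shifts do not increase the degree of $m$. Therefore
\[
 g/n\le|\cA\setminus\cF_1|\le g.
\]
Let $\cF_2=S_{m,m+1}\cF_1$ and $\tau=(m\ \,m+1)$. Proposition~\ref{prop:sep} gives $|\tau\cA\setminus\cF_1|\ge M/(4n)-g\ge g$. So Lemma~\ref{lem:unshift} yields
\begin{equation}\label{eq:F2}
 g/(5n^2)\le|\cA\setminus\cF_2|\le g.
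\end{equation}

Call a family \emph{cross-stable} if it is $(a,b)$-stable whenever $a\le m<b$. We check that $\cF_2$ is cross-stable. Recall that $\cF_1$ is $(a,b)$-stable for all $a<b$ with $a\ne m$. The pair $(m,m+1)$ is immediate. Stability for $a<m$ and $b>m+1$ is inherited from $\cF_1$, because that pair is disjoint from $\{m,m+1\}$. Two cases remain.
\begin{itemize}
\item Let $a<m$, and let $A\in\cF_2$ contain $m+1$ but not $a$. Then $A\in\cF_1$, so $A-(m+1)+a\in\cF_1$. This set avoids $m+1$, so it lies in $\cF_2$.
\item Let $b>m+1$, and let $A\in\cF_2$ contain $b$ but not $m$. Again $A\in\cF_1$. If $m+1\notin A$, then $A-b+(m+1)\in\cF_1$, and hence $A-b+m\in\cF_2$. If $m+1\in A$, then $A-(m+1)+m\in\cF_1$, since $A$ was not moved. Replacing $b$ by $m+1$ in this set shows that $A-b+m\in\cF_1$. That set contains both $m$ and $m+1$, so it lies in $\cF_2$.
\end{itemize}

Next, a shift $S_{ab}$ with $a$ and $b$ on the same side of $J$ preserves cross-stability. To see this, split the family into four sections $\cG_\varnothing,\cG_a,\cG_b,\cG_{ab}$ according to the intersection with $\{a,b\}$, and delete $a$ and $b$ from all sets. The shift replaces $\cG_a$ and $\cG_b$ by their union and their intersection. Stability for a pair disjoint from $\{a,b\}$ says that each section is stable, and this passes to unions and intersections. For a point $c$ on the other side of $J$, the two conditions involving $c$ and a point of $\{a,b\}$ together relate $\cG_\varnothing$ and $\cG_{ab}$ only to $\cG_a\cup\cG_b$ and $\cG_a\cap\cG_b$. These are unchanged.

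We may therefore shift $\cF_2$ within $J$ and within $[n]\setminus J$ to obtain a shifted family $\cF_3$. Since $\cA$ is invariant under the corresponding transpositions, $|\cA\setminus\cF_3|=|\cA\setminus\cF_2|$. By Lemma~\ref{lem:shifted}, $|\cA'\setminus\cF_3|\le5n^2\Delta$ for some $\cA'\in\{\cA_{r_-},\cA_{r_+}\}$. If $\cA'=\cA$, then~\eqref{eq:F2} gives $g\le25n^4\Delta$. Otherwise Proposition~\ref{prop:sep} gives
\[
 2g\le|\cA'\setminus\cA|\le|\cA'\setminus\cF_3|+|\cF_3\setminus\cA|\le5n^2\Delta+g,
\]
and so $g\le5n^2\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
\begin{proof}
Let $\Delta=\df(\cF)$. We may assume that $1000n^6\Delta\le M$, since otherwise every optimal family works. Take a sequence of shifts that turns $\cF$ into a shifted family. Every family along the way has deficiency $\Delta$. We show by backward induction that each of them misses at most $25n^4\Delta$ members of some optimal family.

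For the last family, this follows from Lemma~\ref{lem:shifted}. Suppose that it holds after a given shift. By Lemma~\ref{lem:unshift}, the family before that shift misses at most $125n^5\Delta\le M/(8n)$ members of some optimal family. Lemma~\ref{lem:local} improves this to $25n^4\Delta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:super}: supersaturation}\label{sec:super}
By Proposition~\ref{prop:shift}(i), we may assume that $W$ is shifted. We treat two ranges of $t'$ separately.

\subsection{The case $t'\le n^{1/8}$}
Let $v=\lfloor n^{1/4}\rfloor$ and $h=n-v$. A \emph{head} is a set $X\subseteq[h]$ whose \emph{level} $\sigma(X):=k-|X|$ lies in $[0,v]$. Its \emph{class} consists of the $\binom v{\sigma(X)}$ sets $A\in\binom{[n]}k$ with $A\cap[h]=X$. Each class is $t$-intersecting, because $k-v\ge t$.

Let $p(X)$ be the density of $W$ in the class of $X$. The shadow of a uniform family is at least as dense as the family itself. Since $W$ is shifted, it follows that
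\begin{equation}\label{eq:mono}
 p(X)\le p(Y)\qquad\text{for heads }X\subseteq Y.
\end{equation}
Two heads $X,X'$ \emph{clash} if $G$ has an edge between their classes. In that case
\begin{equation}\label{eq:clash}
 |X\cap X'|\le t-1,\qquad|[h]\setminus(X\cup X')|\le t'-1,\qquad\sigma(X)+\sigma(X')\le v+t-1.
\end{equation}

\medskip\noindent\textbf{A fractional solution.}
Put $\mu=1-(t'-1)/v\ge1/2$. We define weights $0\le q(X)\le p(X)$ such that
\begin{equation}\label{eq:frac}
 q(X)q(X')\le\mu\,(1-q(X))(1-q(X'))\qquad\text{whenever $X$ and $X'$ clash.}
\end{equation}

Call $X$ \emph{low} if $\sigma(X)\le(v+t)/2$. A \emph{partner} of a low head $X$ is a set $Y\subseteq[h]$ with $X\cup Y=[h]$ and $|X\cap Y|=t-1$. It is a head of level $v-t'+1-\sigma(X)\ge v/4$. Let $\beta(X)$ be the maximum of $p(Y)$ over the partners of $X$. For low $X$, let $q(X)$ be the largest $q\le p(X)$ such that
\[
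 q\,\beta(X)\le\mu(1-q)(1-\beta(X)).
\]
For all other heads, let $q(X)=p(X)$.

Suppose that $X$ and $X'$ clash, with $\sigma(X)\le\sigma(X')$. By~\eqref{eq:clash}, $X$ is low and $X'$ is contained in a partner of $X$. So $q(X')\le\beta(X)$ by~\eqref{eq:mono}, and~\eqref{eq:frac} follows.

We now bound the weight that was lost. Fix a low head $X$ with $q(X)<p(X)$, and a partner $Y$ attaining $\beta(X)$. Abbreviate $p=p(X)$, $q=q(X)$, $\beta=\beta(X)$, $\sigma=\sigma(X)$ and $\sigma'=\sigma(Y)$. Then $p\beta>\mu(1-p)(1-\beta)$, while $q\beta=\mu(1-q)(1-\beta)$. We claim that
\begin{equation}\label{eq:loss}
 p-q\le4p\beta.
\end{equation}
If $p\ge1/2$, this holds because $1-q=\beta/(\beta+\mu(1-\beta))\le2\beta$. If $p<1/2$, then $\beta>1/3$, so $p\le3p\beta$.

Members of the classes of $X$ and $Y$ are adjacent exactly when they are disjoint outside $[h]$. Each member of the class of $X$ thus has
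\[
 \binom{\sigma'+t'-1}{t'-1}\ge D:=\Big(\frac v{4t'}\Big)^{t'-1}
\]
neighbors in the class of $Y$. Proposition~\ref{prop:mix} applies with
\[
 \lambda^2=\frac\sigma{\sigma+t'-1}\cdot\frac{\sigma'}{\sigma'+t'-1}\le\mu^2.
\]
Hence, among the edges between the two classes, the fraction lying in $G[W]$ is at least
\[
 p\beta-\mu\sqrt{p\beta(1-p)(1-\beta)}\ge(1-\sqrt\mu)\,p\beta\ge\frac{p\beta}{2v}.
\]
By~\eqref{eq:loss}, the number of these edges in $G[W]$ is at least $(p-q)\binom v\sigma D/(8v)$. Each edge is counted for at most two heads. Moreover, $D\ge(n^{1/8}/5)^{99}$ once $t'\ge100$ and $n$ is large. Therefore
\begin{equation}\label{eq:weight}
 \sum_Xq(X)\binom v{\sigma(X)}\ge|W|-\frac{16v}D\,e(W)\ge|W|-\frac{e(W)}{n^{10}}.
\end{equation}

\medskip\noindent\textbf{Rounding.}
Let $\xi_1,\dots,\xi_h$ be independent uniform signs, and put
\[
 Z_X=\sum_{i\in X}\xi_i-\sum_{i\in[h]\setminus X}\xi_i.
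\]
Each $Z_X$ has the law of $Z=\xi_1+\dots+\xi_h$. For integers $z\equiv h\pmod2$, write $\Phi(z)=\PP(Z\ge z)$. If $q(X)>0$, let $\theta_X$ be the largest such $z$ with $\Phi(z)\ge q(X)$, and \emph{select} $X$ if $Z_X\ge\theta_X$. Heads with $q(X)=0$ are never selected. Thus each head is selected with probability at least $q(X)$.

We claim that two clashing heads $X,X'$ are never both selected. Suppose that they are. By~\eqref{eq:frac}, both weights lie in $(0,1)$. Write $\odds(x)=x/(1-x)$. The odds of a weight are either the odds of a density $p(\cdot)$, or $\mu$ divided by the odds of such a density. So they lie in $[2^{-v-1},2^{v+1}]$, and Hoeffding's inequality gives $|\theta_X|=O(\sqrt{vh})$.

Put $b=t+t'-2$. By~\eqref{eq:clash}, $\theta_X+\theta_{X'}\le Z_X+Z_{X'}\le2b$. Using the symmetry of $Z$, we get
\[
 q(X)>\Phi(\theta_X+2),\qquad q(X')>\Phi(\theta_{X'}+2)\ge\Phi(2b-\theta_X+2)=1-\Phi(\theta_X-2b).
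\]
For $|z|=O(\sqrt{vh})$, consecutive point probabilities of $Z$ have ratio $1+O(\sqrt{v/h})$. They therefore stay within a constant factor over the next $\sqrt{h/v}$ values on either side of $z$. It follows that replacing $z$ by $z+2$ changes both $\Phi(z)$ and $1-\Phi(z)$ by a factor $1+O(\sqrt{v/h})$. Consequently,
\[
 \odds(q(X))\odds(q(X'))>\frac{\odds(\Phi(\theta_X+2))}{\odds(\Phi(\theta_X-2b))}\ge\exp\big(-O(t'\sqrt{v/h})\big).
\]
Since $\sqrt{v/h}=o(1/v)$, the right-hand side exceeds $e^{-(t'-1)/v}\ge\mu$ for large $n$. This contradicts~\eqref{eq:frac} and proves the claim.

The union of the selected classes is thus always $t$-intersecting, and has size at most $M$. Its expected size is at least the left-hand side of~\eqref{eq:weight}. This proves the lemma in the first case.

\subsection{The case $t'>n^{1/8}$}
Let $W_1=\{A\in W:d_W(A)\le2n^{10}\}$. Then $|W\setminus W_1|\le e(W)/n^{10}$, so it suffices to prove that $|W_1|\le M$. Let $\cD$ be the set of isolated vertices of $G[W_1]$, and let $\cN=W_1\setminus\cD$. By Proposition~\ref{prop:shift}(ii), both $W_1$ and $\cD$ are shifted. Lemma~\ref{lem:shifted} gives a shifted optimal family $\cA$ with
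\begin{equation}\label{eq:D}
 |\cA\setminus W_1|\le|\cA\setminus\cD|\le5n^2(M-|\cD|).
\end{equation}

The neighbors of a vertex $A$ in $G$ are the $k$-sets with at most $t-1$ points in $A$. These are the bases of a matroid. By Gale's theorem~\cite{Ga}, one of them is coordinatewise minimal, so it belongs to every shifted family that contains a neighbor of $A$. If $A\in\cN\setminus\cA$, then $A$ has a neighbor in $W_1$, and also one in the maximal family $\cA$. Hence it has a neighbor in $\cN\cap\cA$. This gives $|\cN|\le3n^{10}|\cN\cap\cA|$. We will show that
\begin{equation}\label{eq:double}
 |\cN\cap\cA|\le n^{-13}|\cA\setminus W_1|.
\end{equation}
Together with~\eqref{eq:D}, this yields $|\cN|\le M-|\cD|$, as required.

Let $J$ and $r$ be the center and index of $\cA$, and put $r'=s-r\ge(s-1)/2$. Thus $\cA=\{B:|B\setminus J|\le r'\}$. Set $j=300$ and $x=\lceil\sqrt{t'}\rceil\ge n^{1/16}$.

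For each $B\in\cN\cap\cA$, fix a neighbor $A\in W_1$. Let $U$ consist of all points outside $A\cup B$, together with $t-1-|A\cap B|$ points of $A\setminus B$. Then $|U|=t'-1$. Replacing any points of $B$ by equally many points of $U$ gives another neighbor of $A$.

Let $u$ be the $x$th smallest point of $U$. Then $B$ has fewer than $j$ points larger than $u$. Otherwise we could replace $j$ of them by any $j$ of the first $x$ points of $U$. As $W_1$ is shifted, this would give $A$ at least $\binom xj>2n^{10}$ neighbors in $W_1$.

Let $P$ consist of the $\lfloor r'/2\rfloor$ largest points of $B$, excluding the $j$ largest. All points of $P$ are smaller than $u$, and $|P|\ge s/5$ because $s$ is large. A \emph{variant} of $B$ is a set
\[
 B'=B-R+R',\qquad R\in\binom Pj,\quad R'\in\binom{U\setminus[u]}j.
\]
Every variant lies in $\cA$. Indeed, if $|B\setminus J|\ge\lfloor r'/2\rfloor$, then $R\cap J=\varnothing$, so $|B'\setminus J|\le|B\setminus J|$. Otherwise $|B'\setminus J|\le r'/2+j\le r'$. There are $\Omega((st')^j)$ variants. They are all adjacent to $A$, so at most $2n^{10}$ of them lie in $W_1$. Hence $B$ has $\Omega((st')^j)$ variants in $\cA\setminus W_1$.

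Conversely, fix a set $B'$ and suppose that it is a variant of $B$. Then $R'$ lies among the $2j$ largest points of $B'$. Exactly $s+1$ points lie outside $B\cup U$, so at most $x+s+j$ points smaller than $u$ lie outside $B'$. Thus $R$ lies among the $x+s+j$ smallest points outside $B'$. This leaves $O((x+s)^j)$ choices for $B$.

Double counting now gives
\[
 |\cN\cap\cA|\le O\Big(\Big(\frac{x+s}{st'}\Big)^j\Big)|\cA\setminus W_1|\le O(n^{-j/16})\,|\cA\setminus W_1|.
\]
This implies~\eqref{eq:double} and completes the proof of Lemma~\ref{lem:super}.\qed

\section{Proof of Lemma~\ref{lem:cont}: containers}\label{sec:cont}
\begin{proof}
Put $g=1000n^6\Delta\ge n^{10}$, and let $\cF$ be $t$-intersecting with deficiency $\Delta$. By Theorem~\ref{thm:stab}, there is an optimal family $\cA$ with $|\cA\setminus\cF|\le g$. We build a container in two stages. The first follows Sapozhenko~\cite{Sa}, and the second follows Kleitman and Winston~\cite{KW}.

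\medskip\noindent\textbf{Stage 1.}
Start with $\cA'=\cA$ and $T_1=\varnothing$. While some $A\in\cF\setminus\cA$ has at least $n^8$ neighbors in $\cA'$, add $A$ to $T_1$ and delete its neighbors from $\cA'$. Only members of $\cA\setminus\cF$ are deleted, so $|T_1|\le g/n^8$. When this stops, let
\[
 S=\{A\notin\cA:d_{\cA'}(A)<n^8\}.
\]
Then $\cF\subseteq\cA'\cup S$, and both $\cA'$ and $S$ are determined by $\cA$ and $T_1$.

\medskip\noindent\textbf{Stage 2.}
Start with $T_2=\varnothing$. While some vertex of $\cA'\cup S$ has at least $n^8$ neighbors in $S$, choose a vertex $A\in\cA'\cup S$ maximizing $d_S(A)$. Ties are broken by a fixed order. If $A\in\cF$, add it to $T_2$ and delete its neighbors from $\cA'\cup S$. Otherwise delete $A$.

No member of $\cF$ is ever deleted, so the final set $W=\cA'\cup S$ contains $\cF$. Since $\cA'$ is independent, $G[W]$ has maximum degree at most $2n^8$. A chosen vertex lies in $\cF$ exactly when it lies in the final set $T_2$. Hence $W$ is determined by $(\cA,T_1,T_2)$.

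It remains to bound $|T_2|$. Suppose that $|S|\ge2g$ at some moment, and let $S'\subseteq S$ have size $2g$. The set $(\cF\cap\cA)\cup S'$ has at least $M+g$ vertices. By Lemma~\ref{lem:super}, it spans at least $n^{10}g$ edges. At most $2n^8g$ of these meet $\cF\cap\cA$, so $e(S')\ge n^{10}g/2$. Averaging over $S'$ gives
\[
 e(S)\ge\frac{n^{10}|S|^2}{8g}.
\]
Thus, while $|S|\ge2g$, every addition to $T_2$ deletes at least a fraction $n^{10}/(4g)$ of $S$. Since $|S|\le2^n$, there are at most $4g/n^9+1$ such additions. Each later addition deletes at least $n^8$ vertices of $S$, so there are at most $2g/n^8$ of those.

Altogether, $|T_1|+|T_2|=O(g/n^8)=O(\Delta/n^2)$. There are at most $2^n$ choices for $\cA$ and for each member of $T_1$ and $T_2$. So the number of containers is $2^{O(\Delta/n)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Theorem~\ref{thm:main} leaves open the cases in which $t+t'$ or $k-t$ is smaller than an absolute constant. Both ranges contain real exceptions.

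When $\{t,t'\}=\{1,2\}$, typical families lie in no optimal family~\cite{BGLW,Li}. When $k=t+1$ and $n=2t+3$, the Frankl families of indices $0$ and $1$ have sizes $t+3$ and $t+2$, and there are asymptotically equally many of each. A positive proportion of the $t$-intersecting families then lie in no optimal family.

As $k-t\to\infty$, all cases with $\min\{t,t'\}=1$ and $t+t'\ge4$ are covered by~\cite{Ya,Li}. We expect no further exceptions among the finitely many remaining pairs $(t,t')$.

\begin{conjecture}
If $t\ge2$, $n\ge2k-t+2$ and $k-t\to\infty$, then almost all $t$-intersecting families in $\binom{[n]}k$ are contained in an optimal family.
\end{conjecture}

The first open case is that of $2$-intersecting families in $\binom{[2k]}k$. There a set outside an optimal family can have only $O(k^2)$ neighbors in it, so the polynomial losses in our argument are too large. A natural step toward the conjecture is to determine the smallest power of $n$ that can replace $n^6$ in Theorem~\ref{thm:stab}.

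\end{document}
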